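\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\hP}{\widehat{P}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\xave}{x_{\mathrm{ave}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\up}[1]{#1^{\uparrow}}
\newcommand{\dn}[1]{#1^{\downarrow}}
\newcommand{\rs}[1]{#1^{\bullet}}

\title{Distributed averaging via a lifted spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fast linear algorithms for averaging numbers in a network can be obtained from
fast mixing Markov chains. Jung, Shah and Shin proved that a network with $n$
nodes, diameter $D$ and doubling dimension $\rho$ supports a
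\emph{pseudo-lifted} chain with mixing time $O(D)$ and size
$O(Dn^{1-\frac1{1+\rho}})$, and hence an averaging algorithm that converges in
about $D$ iterations. We give a short, self-contained proof of this result. The
chain keeps three copies of each node of a single spanning tree, and one
inequality yields both its mixing time and the convergence of the algorithm.
Geometry plays no role in the construction: the size is $5n-1$ on every
connected graph, which is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Many tasks in distributed estimation, control and optimization reduce to
computing an average. Each node $v$ of a connected undirected graph $G=(V,E)$,
with $n\ge2$ nodes and diameter $D$, holds a number $x_v$. Every node must learn
$\xave=\frac1n\sum_v x_v$ by talking to its neighbors. A standard method is to
redistribute the numbers repeatedly according to the transition matrix of a
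random walk on $G$. Its speed is governed by how fast the walk mixes.

Information needs $D$ steps to cross the network, but a random walk may need far
more. On a ring, for example, the simple random walk needs order $D^2$ steps.
One can do better by letting each node simulate several states of a larger
chain. The price is the \emph{size} of that chain, the number of non-zero
entries of its transition matrix, which determines the work per iteration.

Jung, Shah and Shin \cite{JSS} showed that mixing time $O(D)$ is attainable in
this way, and they controlled the size through the geometry of $G$. In this
paper we ask: \emph{how little is needed to prove their result?} We show that a
breadth-first search tree and one elementary lemma are enough.

\subsection{Related work}

Diaconis, Holmes and Neal \cite{DHN} accelerated a one-dimensional walk by
giving each node two copies, one for each direction of motion. Chen, Lov\'asz
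and Pak \cite{CLP} formalized this as \emph{lifting}. They proved that a lifting
needs time at least of the order of the inverse conductance, which can be much
larger than $D$.

Pseudo-lifting was introduced in \cite{JSS} to avoid this obstacle. The first
construction there joins every node to a root by two private paths of length
$D$, which costs order $nD$ transitions. The second reduces the size: it
clusters the nodes around an $R$-net, joins the paths in a two-level hierarchy,
bounds the net through the doubling dimension, and optimizes $R$. Its mixing
time is bounded by a stopping rule with six cases. The averaging bound then
comes from a cited comparison of two notions of mixing time. We keep a central
idea of \cite{JSS}: the walk forgets its past at a root, and spends
$\Theta(D)$ steps on average in the output states between visits to the root.

Gathering values at the root of a spanning tree and sending the result back is
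classical; see \cite[Section 2.2]{HJOV}. The version closest to ours is that of
Olesker-Taylor and Zanetti \cite[Theorem 5.1]{OZ}. Their
\emph{time-inhomogeneous} chain climbs a breadth-first search tree, descends it,
and has exactly the target distribution after $2D$ steps. Our chain makes the
same two sweeps. Apers, Ticozzi and Sarlette \cite[Theorem 2]{ATS} obtain
diameter-time mixing with a time-homogeneous chain, using order $Dn^2$ states
and a prescribed initialization. Neither result gives the theorem of \cite{JSS},
which asks for one small transition matrix that mixes on its whole state space
from every starting state.

Finally, deducing mixing from an entrywise lower bound on a power of the
transition matrix is Doeblin's classical argument, and the associated stopping
rule is standard in the theory of strong uniform times \cite{AD}. Li, Zhang and
Dai \cite{LZD} used such lower bounds for lifted averaging on grids and random
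geometric graphs.

\subsection{Our contributions}

We prove the main result of \cite{JSS}, stated there as Theorems 1 and 2, in the
following stronger form. The terms are defined in Section \ref{sec:prelim}, and
all implied constants in the two theorems are absolute. The first theorem is
proved in Section \ref{sec:mixing}.

\begin{theorem}\label{thm:chain}
Every irreducible random walk on $G$ has an explicit pseudo-lifting with mixing
time $O(D)$ and size $5n-1$. If $G$ has doubling dimension $\rho$, this size is
at most $10Dn^{1-\frac1{1+\rho}}$.
\end{theorem}

Running this chain as a linear iteration gives the second theorem, proved in
Section \ref{sec:algorithm}.

\begin{theorem}\label{thm:averaging}
On $G$, a pseudo-lifted random walk yields a linear iterative averaging
algorithm whose $\varepsilon$-computation time, for
$0<\varepsilon\le\frac12$, is\footnote{The notation $O^*$ hides factors
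polynomial in $\log n$.}
\[
T_\varepsilon=O\Bigl(D\log\frac n\varepsilon\Bigr)
=O^*\Bigl(D\log\frac1\varepsilon\Bigr).
\]
Each iteration takes $O(n)$ operations in the whole network. This is
$O(Dn^{1-\frac1{1+\rho}})$ if $G$ has doubling dimension $\rho$.
\end{theorem}

For example, on a $d$-dimensional grid the cost per iteration falls from the
$O(n^{1+\frac1{d(d+1)}})$ of \cite{JSS} to $O(n)$.

Two observations make the proof short. First, the paths to and from the root can
share their states, since a walk on a tree only needs to remember whether it is
going up or down. This removes nets and clusters. Second, it is enough to
estimate the walk on the output states. The other states contain no long path,
so the estimate extends to them automatically. This removes the case analysis.

\section{Preliminaries}\label{sec:prelim}

We recall the notions used in \cite{JSS}. Throughout, $P$ is an irreducible
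random walk on $G$ and $\pi>0$ is its stationary distribution. Distributions are
row vectors, and $\dist$ is the shortest path distance in $G$. As in \cite{JSS},
a walk is always allowed to stay at its current node.

\begin{definition}[Pseudo-lifting]\label{def:pseudo}
A Markov chain $\hP$ on a finite set $\hV$, with stationary distribution $\hpi$,
is a \emph{pseudo-lifting} of $P$ if there are a map $f:\hV\to V$ and a set
$T\subset\hV$ of $n$ output states such that
\begin{itemize}
\item[(a)] $\hP(a,b)>0$ only if $f(a)$ and $f(b)$ are equal or adjacent in $G$;
\item[(b)] $\hpi(f^{-1}(v)\cap T)=\pi_v/2$ for every $v\in V$.
\end{itemize}
\end{definition}

Note that $P$ enters this definition only through $\pi$.

\begin{definition}[Mixing time]
For a starting distribution $\sigma$, let $\cH(\sigma,\hpi)$ be the infimum of
the expected lengths of randomized stopping rules for $\hP$ whose final state
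has distribution exactly $\hpi$. The \emph{mixing time} of $\hP$ is
$\cH=\max_\sigma\cH(\sigma,\hpi)$.
\end{definition}

\begin{definition}[$\varepsilon$-computation time]
For an averaging algorithm, $T_\varepsilon$ is the least $t$ such that, for
every input $x\in\mathbb{R}_+^n$, the estimate of every node after $t$
iterations is within $\varepsilon\xave$ of $\xave$.
\end{definition}

\begin{definition}[Doubling dimension]
The \emph{doubling dimension} of $G$ is the least $\rho$ such that every ball
$\{w:\dist(v,w)<R\}$ can be covered by at most $2^\rho$ such balls of radius
$R/2$.
\end{definition}

\section{Pseudo-Lifting: use of a spanning tree}\label{sec:tree}

The walk repeats a single routine. It climbs to the root, descends to a node
drawn from $\pi$, and rests there for a geometric time of mean $L$. We take $L$
to be the mean number of states visited on the way down and back, so that the
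walk rests half of the time.

\subsection{Construction}

Put $h=D+1$. Choose a root $r$ with $\sum_v\pi_v\dist(r,v)\ge D/2$. By the
triangle inequality, one of any two nodes at distance $D$ will do. Take a
breadth-first search tree rooted at $r$. Let $p(v)$ be the parent of $v\neq r$,
and let $s_v$ be the $\pi$-mass of the subtree rooted at $v$. Thus
\begin{equation}\label{eq:subtree}
s_r=1,\qquad s_v=\pi_v+\sum_{w:\,p(w)=v}s_w .
\end{equation}
Set $L=2\sum_v s_v$. Each node $v$ lies in $\dist(r,v)+1$ of the subtrees, so
$L=2\sum_v\pi_v(\dist(r,v)+1)$ and
\begin{equation}\label{eq:L}
h+1\le L\le 2h .
\end{equation}

Give each node $v$ three copies $\up v$, $\dn v$ and $\rs v$ (climbing,
descending and resting). Let $f$ send them to $v$, and let
$T=\{\rs v:v\in V\}$. The transitions of $\hP$, labeled by their probabilities,
are
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{climb:} & \up v\xrightarrow{\ 1\ }\up{p(v)}\quad(v\ne r),
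 & \up r\xrightarrow{\ 1\ }\dn r,\\[4pt]
\text{descend:} & \dn v\xrightarrow{\ s_w/s_v\ }\dn w\quad(p(w)=v),
 & \dn v\xrightarrow{\ \pi_v/s_v\ }\rs v,\\[4pt]
\text{rest:} & \rs v\xrightarrow{\ 1-1/L\ }\rs v,
 & \rs v\xrightarrow{\ 1/L\ }\up v .
\end{array}
\]
By \eqref{eq:subtree}, $\hP$ is stochastic. The three lines contain $n$, $2n-1$
and $2n$ transitions, so its size is $5n-1$.

Place mass $s_v$ on each of $\up v$ and $\dn v$, and mass $L\pi_v$ on $\rs v$.
In one step, $\up v$ receives $\pi_v+\sum_{p(w)=v}s_w=s_v$, the state $\dn v$
receives $s_v$ from its only predecessor, and $\rs v$ receives
$\pi_v+(L-1)\pi_v=L\pi_v$. These masses are therefore stationary. They add up to
$2L$, which gives the stationary distribution
\[
\hpi(\up v)=\hpi(\dn v)=\frac{s_v}{2L},\qquad \hpi(\rs v)=\frac{\pi_v}2 .
\]
Every transition stays at a node or follows a tree edge. Hence $\hP$ is a
pseudo-lifting of $P$.

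\subsection{Mixing time and size: Proof of Theorem \ref{thm:chain}}
\label{sec:mixing}

Both theorems follow from the next lemma. It also shows that $\hP$ is
irreducible and aperiodic.

\begin{lemma}\label{lem:key}
Let $m=6h$ and $c=e^{-7}$. Then $\hP^m(a,b)\ge c\,\hpi(b)$ for all
$a,b\in\hV$.
\end{lemma}

\begin{proof}
Fix the starting state $a$, and put $z_t=\hP^t(a,\cdot)-c\,\hpi$. We must show
that $z_{6h}\ge0$. We first show that
\begin{equation}\label{eq:onT}
z_t(\rs v)\ge0\qquad\text{for all } v\in V \text{ and } 4h\le t\le 6h .
\end{equation}
One way to be at $\rs v$ at time $t$ is to do the following three things in
turn.
\begin{itemize}
\item[$\circ$] \emph{Reach $\dn r$ by time $3h$.} A descent into $T$ and a climb
to $\dn r$ each take at most $h$ steps. So it suffices that the rest between
them, if there is one, ends within $h$ steps. By \eqref{eq:L}, this has
probability at least $1-(1-\frac1{2h})^h\ge1-e^{-1/2}>\frac13$.
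\item[$\circ$] \emph{From this first visit to $\dn r$, descend directly to
$\rs v$.} This takes at most $h$ steps. The probabilities along the way
telescope to $\pi_v/s_r=\pi_v$.
\item[$\circ$] \emph{Stay at $\rs v$ until time $t$.} By \eqref{eq:L}, this has
probability at least $(1-\frac1{h+1})^{6h}\ge e^{-6}$.
\end{itemize}
By the strong Markov property,
$\hP^t(a,\rs v)\ge\frac13e^{-6}\pi_v\ge c\,\pi_v/2$, which is \eqref{eq:onT}.

Since $\hpi$ is stationary, $z_t=z_{t-1}\hP$. So if $z_t$ is negative at a
state, then $z_{t-1}$ is negative at one of its predecessors. Suppose that
$z_{6h}$ has a negative entry. Tracing it back gives a sequence of transitions
$b_{4h}\to\dots\to b_{6h}$ with $z_t(b_t)<0$ for each $t$. By \eqref{eq:onT},
all $2h+1$ of its terms lie outside $T$. But a walk that avoids $T$ consists of
at most $h$ climbing states followed by at most $h$ descending states. This is a
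contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Run the chain in blocks of $m$ steps. After a block that went from $a$ to $b$,
stop with probability $c\,\hpi(b)/\hP^m(a,b)$, which is at most $1$ by Lemma
\ref{lem:key}. Wherever a block starts, it ends with a stop at $b$ with
probability exactly $c\,\hpi(b)$. Hence the final state has distribution $\hpi$,
and the expected number of blocks is $1/c$. Therefore $\cH\le m/c=O(D)$.

It remains to compare the size $5n-1$ with the bound in terms of $\rho$. Choose
an integer $k$ with $D<2^k\le2D$. Then $V$ is a ball of radius $2^k$, so it is
covered by at most $2^{\rho k}$ balls of radius $1$, which are single nodes.
Thus $n\le(2D)^\rho\le(2D)^{1+\rho}$, and so
$5n\le10Dn^{1-\frac1{1+\rho}}$.
\end{proof}

\section{Application: Averaging}

\subsection{Linear iterative algorithm: Proof of Theorem \ref{thm:averaging}}
\label{sec:algorithm}

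Build $\hP$ for the uniform distribution $\pi$. (It is then a pseudo-lifting of,
for instance, the Metropolis-Hastings walk with this stationary distribution.)
The algorithm maintains a row vector $y_t$ indexed by $\hV$, and each node
stores the three entries that belong to its copies.
\begin{enumerate}
\item Node $v$ starts with $y_0(\rs v)=x_v$ and $y_0(\up v)=y_0(\dn v)=0$.
\item In each iteration, the nodes compute $y_{t+1}=y_t\hP$.
\item The estimate of node $v$ at time $t$ is $2y_t(\rs v)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:averaging}]
Step 2 needs communication only along tree edges. It uses at most one
multiplication and one addition for each non-zero entry of $\hP$, so Theorem
\ref{thm:chain} gives the operation count.

Let $x\in\mathbb{R}^n_+$, and consider the error
$\delta_t=y_t-n\xave\hpi$. It is a difference of two non-negative vectors, each
of total mass $n\xave$. So its entries sum to zero, and
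$\|\delta_t\|_1\le2n\xave$ for all $t$. Since $\delta_{t+m}=\delta_t\hP^m$, the
zero sum lets us write
\[
\delta_{t+m}(b)=\sum_a\delta_t(a)\bigl[\hP^m(a,b)-c\,\hpi(b)\bigr].
\]
The bracket is non-negative by Lemma \ref{lem:key}, and its sum over $b$ is
$1-c$. Hence $\|\delta_{t+m}\|_1\le(1-c)\|\delta_t\|_1$. As
$\hpi(\rs v)=\frac1{2n}$, we obtain
\[
\bigl|2y_t(\rs v)-\xave\bigr|=2\,|\delta_t(\rs v)|
\le4n(1-c)^{\lfloor t/m\rfloor}\,\xave .
\]
Therefore $T_\varepsilon\le m\lceil c^{-1}\log(4n/\varepsilon)\rceil
=O(D\log(n/\varepsilon))$.
\end{proof}

\subsection{Comparison with earlier constructions}

Table \ref{tab} compares the tree with the two constructions of \cite{JSS}. Its
size and mixing time are both optimal up to constant factors, for every $G$ and
$\pi$. Indeed, any pseudo-lifting has at least $n$ states, and hence size at
least $n$. Also, by Definition \ref{def:pseudo}, a stopping rule that takes a
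copy of $r$ to stationarity makes at least
$\sum_v\frac{\pi_v}2\dist(r,v)\ge D/4$ steps on average.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & Star \cite{JSS} & Hierarchical star \cite{JSS} & Tree\\
\hline\hline
Graphs & all & doubling dimension $\rho$ & all\\
\hline
Mixing time & $O(D)$ & $O(D)$ & $O(D)$\\
\hline
Size & $O(|E|+nD)$ & $O(Dn^{\frac\rho{\rho+1}})$ & $5n-1$\\
\hline
Total operations & $O^*(|E|D+nD^2)$ & $O^*(D^2n^{\frac\rho{\rho+1}})$
 & $O^*(nD)$\\
\hline
\end{tabular}
\caption{Three pseudo-liftings. The last row is the cost of averaging to a fixed
accuracy.}
\label{tab}
\end{table}

The analyses differ in one further respect. In \cite[Lemma 8]{JSS}, the bound on
$T_\varepsilon$ is obtained by bounding the total variation mixing time in terms
of $\cH$. For non-reversible chains, such a step needs information about the
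particular chain. The lazy biased walk on a ring has $\cH=O(n)$ but total
variation mixing time of order $n^2$; see \cite{PS}. Lemma \ref{lem:key} holds
at a deterministic time, so we need no such comparison.

\section{Conclusion}

The pseudo-lifting and averaging theorems of Jung, Shah and Shin follow from a
walk that climbs, descends and rests on one spanning tree, together with a
single lower bound on its transition probabilities. The resulting chain has
linear size on every connected graph. We have not optimized the constant in
Lemma \ref{lem:key}.

Like the star constructions, the tree must be set up in advance and depends on
its root, so it is not robust to node failures. The expander-based construction
in \cite[Theorem 3]{JSS} is a separate result about liftings in the stricter
sense of \cite{CLP}, and we have not treated it here.

\end{document}
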